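\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[letterpaper,margin=1.25in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}{Claim}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\Sph}{\mathbb S^1}
\newcommand{\E}{\mathop{\mathbb E}\displaylimits}
\newcommand{\Prob}{\mathbb P}
\newcommand{\e}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\title{Almost-Pythagorean Quadruples from Difference Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the multiple recurrence theorem of Leng, McNamara and Mountakis, which implies that every set of positive multiplicative upper density contains a solution of $x^2+y^2w^2=z^2$. We deduce the theorem from single recurrence for actions of $\Q_{>0}^2$, and we prove single recurrence by comparing the relevant ratios with a difference set. No factors of dynamical systems are used. The only deep input is a vanishing theorem for aperiodic multiplicative functions, on which the original proof also relies.
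\end{abstract}
\maketitle

\section{Introduction}

We call an equation \emph{partition regular} when every finite coloring of $\N$ admits a solution with all variables of one color. Whether $x^2+y^2=z^2$ has this property is a question of Erd\H{o}s and Graham. Frantzikinakis, Klurman and Moreira \cite{FKM1} showed that any two of its three variables can be given the same color. Leng, McNamara and Mountakis \cite{LMM} recently strengthened this by splitting one leg into two factors.

\begin{thm}[\cite{LMM}]\label{thm:color}
Every finite coloring of $\N$ has a monochromatic solution of $x^2+y^2w^2=z^2$.
\end{thm}

Some color class has positive multiplicative upper density, so this is contained in their next result.

\begin{thm}[\cite{LMM}]\label{thm:density}
If $A,B\subseteq\N$ have positive multiplicative upper density and $a,b\in\N$, then $a^2x^2+b^2y^2w^2=a^2z^2$ has a solution with $x,y,z\in A$ and $w\in B$.
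\end{thm}

Both come from a general theorem about triples of binary forms $P_1,P_2,P_3$, and our purpose is to give a simpler proof of that theorem. Throughout we write
\[
\alpha=P_2/P_3\qquad\text{and}\qquad\beta=P_1/P_3.
\]
These ratios depend only on $n/m$, and we abbreviate $\alpha(x,1)$, $\beta(x,1)$ to $\alpha(x)$, $\beta(x)$. In this notation the hypothesis of \cite{LMM} reads as follows.

\begin{defn}\label{def:good}
A triple of nonconstant polynomials $P_1,P_2,P_3\in\Z[n,m]$ is \emph{good for multiplicative recurrence} if it has these four properties.
\begin{enumerate}
\item \emph{Factorization.} All three are forms of one degree $D$. Both $P_1$ and $P_2$ are products of integer linear forms. The form $P_3$ is $R^\gamma$ times such a product (possibly empty), where $\gamma\in\{0,1\}$ and $R\in\Z[n,m]$ is a quadratic form irreducible over $\Q$.

\item \emph{Linear factors.} Collect proportional factors to write
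\[
\alpha=c\,R^{-\gamma}\prod_{j=1}^M L_j^{e_j},\qquad
\beta=c'R^{-\gamma}\prod_{j=1}^M L_j^{e_j'},
\]
with $c,c'\in\Q^\times$ and pairwise independent linear factors $L_j$ of $P_1P_2P_3$. Then some $j$ has $|e_j'|=1$, and some $j$ has $|e_j|=1$ and $e_j'=0$.

\item \emph{Congruences.} For some $W\in\N$ the following is true. Let $q_1,q_2,q_3\in\N$ be pairwise coprime with $W\mid q_1$, and let $Q\in\N$ be divisible by $q_1^D$, $q_2^D$ and $q_3^{D-\gamma}$. If $\gamma=1$, assume that $R(1,\cdot)$ has a root modulo each prime factor of $q_3$. Then at some point $(n_0,m_0)\in\N^2$,
\[
\gcd(P_j,Q)=q_j\ \ (j=1,2,3),\qquad
P_1\equiv q_1\!\!\pmod{q_1^2},\qquad
P_2\equiv P_3\equiv1\!\!\pmod{q_1}.
\]

\item \emph{Sectors.} For some $\kappa>0$, all $P_j(x,1)$ are positive when $x>\kappa$. Given a finite nonempty $\Theta\subset\R$ and $\delta>0$, there is for each $\ell\in\N$ an open interval on which $|\log\alpha|\le\delta$ and $|(\beta/\ell)^{it}-1|\le\delta$ for all $t\in\Theta$. These intervals lie in one compact subset of $(\kappa,\infty)$, and their lengths are bounded away from zero.
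\end{enumerate}
\end{defn}

The main theorem is the following.

\begin{thm}[\cite{LMM}]\label{thm:main}
Suppose that $(P_{i,1},P_{i,2},P_{i,3})$ is good for multiplicative recurrence for each $1\le i\le r$, and that $A\subseteq\N$ and $B\subseteq\N^r$ have positive multiplicative upper density. Then one can find $a\in A$, $\ell\in B$ and $n_i,m_i\in\N$ with
\[
a\,\frac{P_{i,2}(n_i,m_i)}{P_{i,3}(n_i,m_i)}\in A
\quad\text{and}\quad
a\,\frac{P_{i,1}(n_i,m_i)}{\ell_iP_{i,3}(n_i,m_i)}\in A
\qquad(1\le i\le r).
\]
\end{thm}

Our proof needs less than Definition~\ref{def:good}. Call a triple \emph{weakly good} if it satisfies (1), (2), the case $q_2=q_3=1$ of (3), and
\begin{enumerate}
\item[(4$'$)] for some $\kappa>0$, all $P_j(x,1)$ are positive when $x>\kappa$, and for every $\delta>0$ the function $\log\beta$ is unbounded on $I_\delta=\{x>\kappa:|\log\alpha(x)|\le\delta\}$.
\end{enumerate}
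Good triples are weakly good, by Claim~\ref{cl:weak} below.

We prove Theorem~\ref{thm:main} in a dynamical form. By a \emph{system} we mean a set $X$, an action $(T_q)$ of $\Q_{>0}$ on $X$, and an invariant finitely additive probability measure $\mu$ on an invariant algebra of subsets of $X$.

\begin{thm}\label{thm:dyn}
Take $r$ weakly good triples, a set $B\subseteq\N^r$ of positive multiplicative upper density, and a set $E$ of positive measure in a system $(X,\mu,T)$. Then there are $\ell\in B$ and $n_i,m_i\in\N$ such that
\[
\mu\Big(E\cap\bigcap_{i=1}^r\big(T_{\alpha_i}^{-1}E\cap T_{\beta_i/\ell_i}^{-1}E\big)\Big)>0,
\]
where $\alpha_i,\beta_i>0$ are the ratios of the $i$th triple at $(n_i,m_i)$.
\end{thm}

Theorem~\ref{thm:main} is the case where $\Q_{>0}$ acts on itself, $E=A$, and $\mu$ is an invariant mean with $\mu(A)>0$. The dynamical theorem in \cite{LMM} also gives a lower bound for the particular average used there. That bound is not needed for Theorem~\ref{thm:main}, and we do not reprove it.

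Theorem~\ref{thm:dyn} will follow in a few lines from a statement about two-point correlations.

\begin{thm}\label{thm:single}
Take a weakly good triple and any $u\in\Q_{>0}$. Every positive definite function $\phi\colon\Q_{>0}^2\to\R$ satisfies
\[
\sup_{n,m\in\N,\ n/m>\kappa}\phi\big(\alpha(n,m),\,\beta(n,m)/u\big)\ge0.
\]
\end{thm}

Here is the idea. We average $f(\alpha)g(\beta/u)$, for multiplicative functions $f$ and $g$, over a residue class that controls the primes up to $y$, at a much larger scale determined by $Y$. If $f$ and $g$ are pretentious, the uncontrolled primes contribute a phase that need not converge. In \cite{LMM} its effect is removed by averaging over $q_1,q_2,q_3$ and passing to suitable factors. We use instead that the phase has the form $z(Y)\overline{z(y)}$. We take $y_1\ll\dots\ll y_K$ and let $(y,Y)$ run over the pairs $(y_j,y_k)$ with $j<k$, so that each $y_j$ serves both as a cutoff and as a scale. The other phases can be put in the same difference form. Positivity then comes from $|\xi_1+\dots+\xi_K|^2\ge0$.

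\subsection{Related results}

The use of Bochner's theorem and Gowers uniformity for quadratic equations goes back to Frantzikinakis and Host \cite{FH}. Frantzikinakis, Klurman and Moreira \cite{FKM1,FKM2} introduced the separate treatment of aperiodic and pretentious functions on progressions and sectors, which we follow. Lemma~\ref{lem:conc} is a qualitative version of their concentration estimates and of the linear estimate in \cite{KMPT}. We prove it from scratch by the Tur\'an--Kubilius method.

The averaging over $q_1,q_2,q_3$ is due to Frantzikinakis and Mountakis \cite{FM}, and a variant appears in Leng's proof of the two-color Pythagorean theorem \cite{Leng}. The argument of \cite{LMM} combines this averaging with the Jacobs--de Leeuw--Glicksberg decomposition, the van der Corput inequality, the pretentious, exact and Archimedean factors, and Chu's inequality. None of these tools is used below. Azevedo and Moreira \cite{AM} also meet the divergent phase, for finitely many functions at a time.

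Our last step is the classical reason why difference sets are van der Corput sets \cite{KM}. Its closest use in this subject is by Xiao \cite{Xiao}, who treats the single ratio $(m^2-n^2)/2mn$ with Fej\'er weights at the small primes and an average over increasing scales. The powers $V^{k-j}$ below play the part of those weights. In Xiao's ratio all factors are linear, so the divergent phase cancels by itself. The covering argument in Claim~\ref{cl:start} is standard; compare \cite{Hin}. We have not seen elsewhere the reduction to Theorem~\ref{thm:single}, or the pairing of cutoffs with scales.

\subsection{Statement of AI use}

The proof and the text were produced by an AI system. They have not been refereed.

\subsection{Notation and Preliminaries}

We put $[N]=\{1,\dots,N\}$ and write $\E$ for a normalized average. The letter $p$ is a prime and $\nu_p$ is its valuation.

A multiplicative F\o lner sequence in $\N^r$ is a sequence of finite sets $\Phi_H$ with $|k\Phi_H\triangle\Phi_H|=o(|\Phi_H|)$ for each $k\in\N^r$. A set $B$ has \emph{positive multiplicative upper density} if $\limsup_H|B\cap\Phi_H|/|\Phi_H|>0$ for some such sequence. In that case the limit of $|S\cap\Phi_H|/|\Phi_H|$ along a suitable ultrafilter is an invariant mean, defined for all $S\subseteq\Q_{>0}^r$, which gives $B$ positive measure.

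Let $\M$ be the compact group of homomorphisms $\Q_{>0}\to\Sph$. We set $f(-k)=f(k)$ and $f(0)=0$ for $f\in\M$. The function $f$ is \emph{pretentious} if
\[
\sum_p\frac{1-\Re\big(f(p)\overline{\chi(p)}p^{-it}\big)}p<\infty
\]
for some Dirichlet character $\chi$ and $t\in\R$, and \emph{aperiodic} otherwise. The pretentious functions form a subgroup of $\M$, because $|1-zz'|^2\le2|1-z|^2+2|1-z'|^2$ on $\Sph$.

Given a compact interval $J\subset(0,\infty)$ of positive length and a residue class $(n_0,m_0)$ modulo $Q$, we call the sets
\[
\Omega_N=\{(n,m)\in[N]^2:\ n/m\in J,\ (n,m)\equiv(n_0,m_0)\bmod Q\}
\]
a \emph{sector family} of modulus $Q$. They satisfy $|\Omega_N|\asymp_{Q,J}N^2$ for large $N$.

Apart from Bochner's theorem, we quote one result. It rests on the Gowers uniformity of aperiodic functions \cite{FH}, and \cite{LMM} uses it for the same purpose.

\begin{thm}[{\cite[Theorem 3.1]{FKM2}}]\label{thm:vanish}
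Let $f_0,\dots,f_M\in\M$ with $f_1$ aperiodic. Let $R$ be an irreducible integer binary quadratic form, and let $L_1,\dots,L_M$ be nonzero integer linear forms with $L_1$ independent of each of the others. Put $F=f_0(R)\prod_{j=1}^Mf_j(L_j)$. Then, for every convex cone $C$ in the positive quadrant, every $Q\in\N$ and all integers $n_0,m_0\ge0$,
\[
\lim_{N\to\infty}\E_{n,m\in[N]}(1_CF)(Qn+n_0,Qm+m_0)=0.
\]
\end{thm}

In particular, $\E_{\Omega_N}F\to0$ for every sector family.

\section{Proof of main theorem}

\subsection{Reduction to Single Recurrence}

We first check that our hypothesis is the weaker one.

\begin{claim}\label{cl:weak}
A triple that is good for multiplicative recurrence is weakly good.
\end{claim}

\begin{proof}
Suppose that $|\log\beta|\le C$ on $I_\delta$, where we may assume $\delta\le1$. Take an integer $\ell>e^{2C}$ and put $t=\pi/\log\ell$. On $I_\delta$ the number $(\beta/\ell)^{it}=-\beta^{it}$ has nonpositive real part, so its distance from $1$ is at least $\sqrt2$. This contradicts (4) with $\Theta=\{t\}$.
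\end{proof}

Now take $B$, $E$ and $(X,\mu,T)$ as in Theorem~\ref{thm:dyn}. Let $\mu_B$ be an invariant mean on $\Q_{>0}^r$ with $\mu_B(B)>0$. For $S\subseteq X\times\Q_{>0}^r$ with measurable slices, define
\[
\widetilde\mu(S)=\int\mu\big(\{x:(x,b)\in S\}\big)\,d\mu_B(b).
\]
This is a finitely additive probability measure. For each $i$ it is preserved by the action of $\Q_{>0}^2$ given by
\[
\tau_i(s,t)(x,b)=\big(T_sx,\ (b_1,\dots,tb_i,\dots,b_r)\big).
\]

\begin{claim}\label{cl:start}
For some $u\in\Q_{>0}^r$, the set
\[
S(u)=\{(x,b)\in E\times B:\ T_{u_i/b_i}x\in E\text{ for }1\le i\le r\}
\]
has $\widetilde\mu(S(u))>0$.
\end{claim}

\begin{proof}
For finite $U\subset\Q_{>0}$ let $E_U=\bigcup_{v\in U}T_v^{-1}E$. Choose $U$ so that $\mu(E_U)$ is within $\mu(E)/2r$ of its supremum over all finite sets. For every $t\in\Q_{>0}$,
\[
\mu\Big(E\setminus\bigcup_{v\in U}T_{v/t}^{-1}E\Big)
=\mu(T_t^{-1}E\setminus E_U)=\mu(E_{U\cup\{t\}})-\mu(E_U)\le\frac{\mu(E)}{2r}.
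\]
Taking $t=b_1,\dots,b_r$, we see that the slice of $\bigcup_{u\in U^r}S(u)$ over any $b\in B$ has measure at least $\mu(E)/2$. This finite union therefore has positive measure, and so does one of its terms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dyn}, assuming Theorem~\ref{thm:single}]
Let $S_0=S(u)$ be given by Claim~\ref{cl:start}. Suppose that $S_{i-1}$ has been defined and has positive measure. The function
\[
\phi(s,t)=\widetilde\mu\big(S_{i-1}\cap\tau_i(s,t)^{-1}S_{i-1}\big)-\widetilde\mu(S_{i-1})^2
\]
is positive definite, since it is the autocorrelation of $1_{S_{i-1}}-\widetilde\mu(S_{i-1})$. Apply Theorem~\ref{thm:single} to the $i$th triple and the number $u_i$. It gives $n_i,m_i$ for which, with $\tau_i=\tau_i(\alpha_i,\beta_i/u_i)$, the set
\[
S_i=S_{i-1}\cap\tau_i^{-1}S_{i-1}
\]
has positive measure.

Choose $b$ so that the slice of $S_r$ over $b$ has positive measure, and put $\ell_i=b_i\beta_i/u_i$. If $x$ lies in this slice, then $S_0$ contains the image of $(x,b)$ under any product of distinct $\tau_i$. The empty product gives $x\in E$ and $T_{\beta_i/\ell_i}x=T_{u_i/b_i}x\in E$. The single map $\tau_i$ gives $T_{\alpha_i}x\in E$. The full product $\tau_1\cdots\tau_r$ gives $\ell\in B$.
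\end{proof}

\subsection{Reduction to the Pretentious Case}

It remains to prove Theorem~\ref{thm:single}. Fix the triple and $u\in\Q_{>0}$, and let $K\ge2$ be an integer. All the choices in this subsection may depend on $K$.

We begin with the sectors. Since $\alpha$ is a rational function, $I_{1/(2K)}$ is a finite union of intervals. Its image under $\log\beta$ is also a finite union of intervals. By (4$'$) this image is unbounded, so it contains a half-line. Hence there is $\lambda>0$ such that $\beta$ takes each value $u\lambda^d$, $d\in\N$, on $I_{1/(2K)}$. By continuity there are compact intervals $J_d\subset(\kappa,\infty)$ of positive length with
\begin{equation}\label{eq:real}
|\log\alpha|\le\frac1K\quad\text{and}\quad
\Big|\log\frac{\beta}{u\lambda^d}\Big|\le\frac1K\qquad\text{on }J_d.
\end{equation}

Next come the residue classes. Let $V$ be $K!\,W$ times the denominator of $u$. For $d\in\N$ the number $q=uV^d$ is an integer multiple of $K!\,W$. For an integer $y\ge q$, apply (3) with $(q_1,q_2,q_3)=(q,1,1)$ and $Q=q^{D+1}y!$. The modulus $Q$ has no prime factor above $y$, and $Q/q$ is divisible by $q$ and by $y!$. We therefore get a residue class modulo $Q$ on which
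\begin{equation}\label{eq:mod}
P_1/q,\ P_2,\ P_3\ \text{ are integers congruent to $1$ modulo $q$, with no prime factor $p\le y$.}
\end{equation}

Let $(\Omega_N)$ be the sector family given by $J_d$ and this class. For $Y\in\N$ and $f,g\in\M$ define
\[
c_{d,y,Y}(f,g)=\E_{(n,m)\in\Omega_{Y^7}}f\big(\alpha(n,m)\big)\,g\big(\beta(n,m)/u\big).
\]
If $y<q$ or $\Omega_{Y^7}$ is empty, use one fixed pair with $n/m>\kappa$ in place of $\Omega_{Y^7}$. This convention affects none of the limits below.

\begin{claim}\label{cl:aper}
If $f$ or $g$ is aperiodic, then $c_{d,y,Y}(f,g)\to0$ as $Y\to\infty$, for each $d$ and each $y\ge q$.
\end{claim}

\begin{proof}
Up to a constant factor, $f(\alpha)g(\beta/u)$ equals
\[
(fg)^{-\gamma}(R)\prod_{j=1}^M\big(f^{e_j}g^{e_j'}\big)(L_j),
\]
where we take $R=n^2+m^2$ if $\gamma=0$. If $f$ is aperiodic, choose $j$ with $|e_j|=1$ and $e_j'=0$. If $f$ is pretentious and $g$ is aperiodic, choose $j$ with $|e_j'|=1$. In both cases $f^{e_j}g^{e_j'}$ is aperiodic, and Theorem~\ref{thm:vanish} applies.
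\end{proof}

\subsection{The Contribution of the Large Primes}

Let $\theta_p\in[-\pi,\pi]$ satisfy $\sum_p\theta_p^2/p<\infty$. For a nonzero integer $k$ put
\[
h_y(k)=\exp\Big(i\sum_{p>y}\theta_p\nu_p(k)\Big).
\]

\begin{lem}\label{lem:conc}
Let $P$ be a product of nonzero integer linear forms and irreducible integer quadratic forms. There are $z\colon\N\to\Sph$ and numbers $\e(y)\to0$, depending only on $P$ and $(\theta_p)$, such that
\[
\limsup_{Y\to\infty}\E_{(n,m)\in\Omega_{Y^7}}
\big|h_y(P(n,m))-z(Y)\overline{z(y)}\big|\le\e(y)
\]
for every sector family on which $P$ does not vanish and whose modulus has no prime factor above $y$.
\end{lem}

\begin{proof}
The statement passes to products, so assume that $P$ is linear or an irreducible quadratic. We may also assume that $y$ is large in terms of $P$. Let $\rho(k)$ be the proportion of $(\Z/k\Z)^2$ on which $P$ vanishes; this is multiplicative in $k$. For $p>y$, the zeros of $P$ modulo $p$ lie on at most two lines through the origin, and the gradient is nonzero away from the origin. So each nonzero zero lifts to $p$ zeros modulo $p^2$, while the origin lifts to at most $p^2$. This gives
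\[
\rho(p)\le2/p\qquad\text{and}\qquad\rho(p^2)\le3/p^2.
\]
Put $z(y)=\exp\big(i\sum_{p\le y}\theta_p\rho(p)\big)$.

Let $N=Y^7$ and let $(n,m)$ be uniform in $\Omega_N$. Implied constants may depend on $P$ and the sector family. The quotient of $h_y(P)$ by $z(Y)\overline{z(y)}$ is $e^{i(Z_1+Z_2+Z_3)}$, where
\[
Z_1=\sum_{y<p\le Y}\theta_p\big(1_{p\mid P}-\rho(p)\big),\qquad
Z_2=\sum_{y<p\le Y}\theta_p\big(\nu_p(P)-1_{p\mid P}\big),\qquad
Z_3=\sum_{p>Y}\theta_p\nu_p(P).
\]

Suppose that $k$ is coprime to the modulus. Counting lattice points in a convex region shows that each residue class modulo $k$ has probability $k^{-2}+O(1/N)$. Thus $\Prob(k\mid P)=\rho(k)+O(Y^{-3})$ when $k\le Y^2$. Taking $k=p$, $pp'$ and $p^2$, we obtain
\[
\E Z_1^2\le\sum_{p>y}\frac{2\theta_p^2}p+O(1/Y)
\qquad\text{and}\qquad
\Prob(Z_2\ne0)\le\sum_{p>y}\frac3{p^2}+O(1/Y).
\]

To bound $Z_3$ we show that $\Prob(p\mid P)\ll1/p$ for every $p>y$. A linear $P$ takes $O(N/p)$ values on $[N]^2$ that are nonzero multiples of $p$, each at most $N$ times. If $P$ is quadratic, we may assume $p\ll N^2$, since otherwise the probability is zero. The points with $p\mid P$ form a union of at most two subgroups of $\Z^2$. A nonzero vector $v$ in such a subgroup satisfies $p\le|P(v)|\ll|v|^2$, by irreducibility. So each subgroup has $O\big((1+N/\sqrt p)^2\big)=O(N^2/p)$ points in $[N]^2$, as required.

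For large $Y$ we have $0<|P|<Y^{15}$, so $P$ has at most $14$ prime factors above $Y$, counted with multiplicity. Therefore
\[
\E Z_3^2\le14^2\sum_{p>Y}\theta_p^2\,\Prob(p\mid P)\ll\sum_{p>Y}\frac{\theta_p^2}p\longrightarrow0\qquad(Y\to\infty).
\]
Finally, $|e^{i(Z_1+Z_2+Z_3)}-1|\le|Z_1|+2\cdot1_{Z_2\ne0}+|Z_3|$. The lemma follows with $\e(y)=\big(2\sum_{p>y}\theta_p^2/p\big)^{1/2}+6/y$.
\end{proof}

\begin{claim}\label{cl:pret}
Let $f$ and $g$ be pretentious. There is $C=C(f,g)$ such that, for every sufficiently large $K$, some $\zeta\in\Sph$ and $z\colon\N\to\Sph$ satisfy
\[
\limsup_{y\to\infty}\limsup_{Y\to\infty}
\big|c_{d,y,Y}(f,g)-\zeta^dz(Y)\overline{z(y)}\big|\le\frac CK\qquad\text{for all }d\in\N.
\]
\end{claim}

\begin{proof}
There are Dirichlet characters $\chi,\chi'$ and $s,t\in\R$ such that
\[
f(p)=\chi(p)p^{is}e^{i\theta_p}\qquad\text{and}\qquad g(p)=\chi'(p)p^{it}e^{i\theta_p'},
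\]
where $\theta_p,\theta_p'\in[-\pi,\pi]$ and $\sum_p(\theta_p^2+\theta_p'^2)/p<\infty$. Here we exclude the primes dividing the moduli of the characters, and set $\theta_p=\theta_p'=0$ at those primes. Define $h_y$ and $h_y'$ from these two sequences.

Let $K$ exceed both moduli, so that they divide $q=uV^d$. If $k\in\N$ is congruent to $1$ modulo $q$ and has no prime factor $p\le y$, then $f(k)=k^{is}h_y(k)$ and $g(k)=k^{it}h_y'(k)$. By \eqref{eq:mod} this applies to $P_1/q$, $P_2$ and $P_3$. Also $g(\beta/u)=g(V)^dg(\beta/q)$ and $h_y'(q)=1$. Hence, with $\zeta=g(V)(\lambda/V)^{it}$, we have on $\Omega_{Y^7}$
\[
f(\alpha)g(\beta/u)=\zeta^d\cdot
\Big[\alpha^{is}\Big(\frac\beta{u\lambda^d}\Big)^{it}\Big]\cdot
\Big[h_y(P_2)\,\overline{h_y(P_3)}\,h_y'(P_1)\,\overline{h_y'(P_3)}\Big].
\]
By \eqref{eq:real}, the first bracket is within $(|s|+|t|)/K$ of $1$. Apply Lemma~\ref{lem:conc} to each of the four factors in the second bracket, and let $z$ be the product of the resulting sequences, with the second and fourth conjugated. This proves the claim with $C=|s|+|t|$.
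\end{proof}

\subsection{Finishing the Argument}

For $\mathbf y=(y_1,\dots,y_K)\in\N^K$, define a continuous function on $\M^2$ by
\[
G_{K,\mathbf y}(f,g)=\Re\E_{1\le j<k\le K}c_{k-j,\,y_j,\,y_k}(f,g).
\]

\begin{claim}\label{cl:pos}
For all $f,g\in\M$,
\[
\liminf_{K\to\infty}\ \liminf_{y_1\to\infty}\cdots\liminf_{y_K\to\infty}G_{K,\mathbf y}(f,g)\ge0.
\]
\end{claim}

\begin{proof}
When $j<k$, the limit in $y_k$ is taken before the limit in $y_j$. So Claims~\ref{cl:aper} and~\ref{cl:pret} apply to each of the finitely many terms of $G_{K,\mathbf y}$, and their errors add. If $f$ or $g$ is aperiodic, the iterated limit in $\mathbf y$ is zero for every $K$.

Otherwise let $K$ be large, take $\zeta$ and $z$ from Claim~\ref{cl:pret}, and put $\xi_k=\zeta^kz(y_k)$. In the iterated limit, $c_{k-j,y_j,y_k}(f,g)$ is within $C/K$ of $\xi_k\overline{\xi_j}$. Since
\[
\Re\E_{1\le j<k\le K}\xi_k\overline{\xi_j}
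=\frac{|\xi_1+\dots+\xi_K|^2-K}{K(K-1)}\ge-\frac1{K-1},
\]
the iterated lower limit in $\mathbf y$ is at least $-1/(K-1)-C/K$. Now let $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
By Bochner's theorem, there is a finite positive measure $\sigma$ on $\M^2$ with $\phi(s,t)=\int f(s)g(t)\,d\sigma(f,g)$. Thus $\int G_{K,\mathbf y}\,d\sigma$ is a convex combination of values $\phi(\alpha,\beta/u)$ at pairs with $n/m>\kappa$. As $|G_{K,\mathbf y}|\le1$, we may apply Fatou's lemma to each limit in turn. With Claim~\ref{cl:pos}, this gives
\[
\sup_{n/m>\kappa}\phi(\alpha,\beta/u)\ge
\int\liminf_{K\to\infty}\liminf_{y_1\to\infty}\cdots\liminf_{y_K\to\infty}G_{K,\mathbf y}\,d\sigma\ge0.\qedhere
\]
\end{proof}

This completes the proofs of Theorems~\ref{thm:dyn} and~\ref{thm:main}.

\appendix
\section{The Pythagorean example}

The further equations treated in the appendix of \cite{LMM} follow from Theorem~\ref{thm:main} as explained there. We deduce Theorem~\ref{thm:density}, and with it Theorem~\ref{thm:color}, using the parametrization and residues of that appendix.

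\begin{proof}[Proof of Theorem~\ref{thm:density}]
We check that
\[
P_1=2anm,\qquad P_2=(n-bm)(n+bm),\qquad P_3=n^2+b^2m^2
\]
form a weakly good triple. Conditions (1) and (2) are immediate. Condition (4$'$) holds with $\kappa=b$, because $\alpha(x)\to1$ and $\beta(x)\to0$ as $x\to\infty$.

For (3) with $q_2=q_3=1$, take $W=120a^2b$, and suppose that $W\mid q$ and $q^2\mid Q$. Put $n_0=1$ and $m_0=qk/(2a)$. By the Chinese remainder theorem we can choose $k\in\N$ so that $k\equiv1\pmod q$, and so that $bm_0\equiv2\pmod p$ for each prime $p$ dividing $Q$ but not $q$. Then $P_1=qk$ with $k$ coprime to $Q$. Since $4a^2\mid q$, we have $q\mid m_0^2$, and so $P_2\equiv P_3\equiv1\pmod q$. The remaining primes $p\mid Q$ exceed $5$, and modulo these we have $P_2\equiv-3$ and $P_3\equiv5$. This proves (3).

Apply Theorem~\ref{thm:dyn} with $r=1$ to the set $A$ in $\Q_{>0}$. It gives $z\in A$, $w\in B$ and a pair $(n,m)$ for which $x=z\alpha$ and $y=z\beta/w$ lie in $A$. Since $a^2\alpha^2+b^2\beta^2=a^2$, we get $a^2x^2+b^2y^2w^2=a^2z^2$.
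\end{proof}

\end{document}
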